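\documentclass{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\Hil}{\mathscr{H}}
\newcommand{\Tri}{\mathscr{T}}
\newcommand{\Lip}{\mathsf{L}}
\newcommand{\TLip}{\mathsf{T}}
\newcommand{\DN}{\mathsf{DN}}
\newcommand{\TN}{\mathsf{TN}}
\newcommand{\Spec}{\mathsf{\Lambda}^{\mathsf{spec}}}
\newcommand{\hol}{\mathsf{hol}}
\newcommand{\dHR}{d_{\mathrm{HR}}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\inner}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lip}{lip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
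\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The exact order of the spectral propinquity]{The Exact Order of the Spectral Propinquity for Twisted Group $C^*$-Algebras and Toral Crossed Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finitely generated amenable group, we construct a single Dirac operator which makes all of its twisted group $C^*$-algebras into ordinary metric spectral triples. We bound the spectral propinquity between two of these triples by the square root of the ground state energy of a magnetic Laplacian. Under two geometric hypotheses on the group, we determine the propinquity up to multiplicative constants: it is the inverse of the radius of the largest ball on which the two cocycles are nearly cohomologous. For crossed products of quantum tori by linear actions of $\Z^d$, the dependence on a nondegenerate deformation has H\"older exponent $1/2$ exactly in the equicontinuous case, exponent $1/(2+r)$ for growth of degree $r$, and is logarithmic in positive entropy. For an Anosov automorphism, the distance between the parameters $\theta$ and $\theta'$ is of order $1/\log(1/|\theta-\theta'|)$, and no spectral triples with uniformly Lipschitz generators give a better modulus. We also extend the perturbation estimate of Haagerup and R{\o}rdam to twisted crossed products by all groups of finite Assouad--Nagata dimension, with the optimal dependence on the cocycle.
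\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The spectral propinquity \cite{Lat22} is a distance between metric spectral triples, and so it allows one to ask how a noncommutative geometry responds to a deformation. Crossed products by actions which are not equicontinuous are a demanding test. Latr\'emoli\`ere \cite{Lat26} recently equipped such crossed products by $\Z^d$ with linearly twisted spectral triples. His main application is that, for $A\in\mathrm{SL}(2,\Z)$, the triples on $\A_\theta\rtimes_A\Z$ depend continuously on the parameter $\theta$ of the quantum torus. The argument gives no rate, and it does not show whether the propinquity can tell an Anosov automorphism from an isometry.

In this paper, we compute the order of magnitude of the spectral propinquity, for untwisted triples, on these families and on the deformation spaces of a large class of amenable groups. The answer is governed by the large scale geometry of the group, and it does detect the failure of equicontinuity.

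\begin{definition}[\cite{Connes89,Rieffel98,Lat22}]
A \emph{quantum compact metric space} $(\A,\Lip)$ consists of a separable unital $C^*$-algebra and a seminorm, defined on a dense Jordan--Lie subalgebra of its self-adjoint part, with the following properties. The seminorm vanishes at $1$, its unit ball is closed,
\[
\max\{\Lip(\Re(ab)),\Lip(\Im(ab))\}\le \Lip(a)\norm b+\norm a\Lip(b),
\]
and the Monge--Kantorovich metric $\sup\{|\varphi(a)-\psi(a)|:\Lip(a)\le1\}$ induces the weak* topology on the state space. A spectral triple $(\A,\Hil,D)$ is \emph{metric} when $\Lip(a)=\norm{[D,a]}$ makes $\A$ a quantum compact metric space.
\end{definition}

\begin{notation}
We fix a group $\Gamma$ with a finite symmetric generating set $S\not\ni e$, word length $|\cdot|$, and balls $B_n=\{g:|g|\le n\}$. The Cayley graph has an edge from $x$ to $sx$ for each $s\in S$. A \emph{cocycle} is a normalized $2$-cocycle $\sigma:\Gamma\times\Gamma\to\T$. The unitaries $\lambda_\sigma(g)\delta_x=\sigma(g,x)\delta_{gx}$ on $\ell^2(\Gamma)$ generate the reduced twisted group algebra $\B_\sigma$. For $z:\Gamma\to\T$ with $z(e)=1$, we write $\partial z(g,h)=z(g)z(h)\overline{z(gh)}$. Inner products are linear in the second variable. The letter $C$ denotes constants which never depend on the cocycles, and $X\asymp Y$ means $C^{-1}X\le Y\le CX$.
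\end{notation}

We measure a cocycle in two ways, one analytic and one geometric.

\begin{definition}
For a cocycle $\tau$, let
\[
\mu(\tau)\coloneqq\inf_{\xi\in\ell^2(\Gamma),\ \norm\xi=1}\ \max_{s\in S}\ \dist(\lambda_\tau(s)\xi,\T\xi).
\]
The \emph{trivialization radius} $R(\tau)\in[1,\infty]$ is the supremum of the integers $n$ for which there exists $z$ such that
\[
|(\tau\,\partial z)(g,h)-1|\le\tfrac12\qquad\text{whenever }|g|+|h|\le n.
\]
\end{definition}

Up to a factor $|S|$, the number $\mu(\tau)^2$ is the bottom of the spectrum of the magnetic Laplacian $\sum_s|\lambda_\tau(s)-z_s|^2$, minimized over $z_s\in\T$. Our sharp estimates use the following two conditions.

\begin{hypothesis}\label{hyp}
There exists $K\ge1$ such that:
\begin{enumerate}
\item[(F)] for each $n\ge1$, some unit vector $f\ge0$ supported in $B_n$ satisfies $\norm{\lambda_1(s)f-f}\le K/n$ for all $s\in S$;
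\item[(I)] $\Gamma$ has a finite presentation on $S$ for which every loop of length $\ell$ based at $e$ bounds a van Kampen diagram with all its vertices in $B_{K\ell}$.
\end{enumerate}
\end{hypothesis}

Condition (F) holds for polycyclic groups and solvable Baumslag--Solitar groups \cite{Tessera}, and for all amenable groups of finite Assouad--Nagata dimension \cite{Nowak}, \cite[Corollary 4.1]{EM}. Condition (I) follows from a linear isodiametric inequality. It holds for asynchronously combable groups \cite{Gersten}, and these include all semidirect products $\Z^m\rtimes\Z^d$ \cite{Bridson}.

\begin{theorem}\label{main-thm}
Let $\Gamma$ be a finitely generated amenable group. There is a self-adjoint operator $D$ on a multiple $\Hil$ of $\ell^2(\Gamma)$ such that, for every cocycle $\sigma$, the triple $\Tri_\sigma\coloneqq(\B_\sigma,\Hil,D)$ is a metric spectral triple with $\norm{[D,\lambda_\sigma(g)]}\le C|g|$. For any cocycles $\sigma,\sigma'$, with $\tau=\sigma'\overline\sigma$, the following hold.
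\begin{enumerate}
\item $\Spec(\Tri_\sigma,\Tri_{\sigma'})\le5\mu(\tau)$. In particular, $\sigma\mapsto\Tri_\sigma$ is continuous for pointwise convergence of cocycles.
\item If \textup{(F)} holds, then $\mu(\tau)\le C/R(\tau)$.
\item If \textup{(I)} holds, or if $\sigma=1$, then $\Spec(\Tri_\sigma,\Tri_{\sigma'})\ge1/(CR(\tau))$.
\end{enumerate}
Consequently, under Hypothesis \ref{hyp}, for all $\sigma$ and $\sigma'$,
\[
\Spec(\Tri_\sigma,\Tri_{\sigma'})\asymp\mu(\sigma'\overline\sigma)\asymp\frac1{R(\sigma'\overline\sigma)}.
\]
\end{theorem}

The rate is not an artifact of our Dirac operator. By Proposition \ref{character-prop}, the lower bound at $\sigma=1$ holds, already for the dual propinquity, for all metric spectral triples in which the generators are uniformly Lipschitz.

For linear actions of $\Z^d$ on quantum tori of any dimension, Theorem \ref{torus-thm} computes $R$ from the growth of the action. The family of \cite{Lat26} is the first case.

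\begin{corollary}\label{anosov-cor}
Let $A\in\mathrm{SL}(2,\Z)$, and let $\Tri_\theta$ be the triple of Theorem \ref{main-thm} on $\A_\theta\rtimes_A\Z$. For $0<|\theta-\theta'|\le\frac12$,
\[
\Spec(\Tri_\theta,\Tri_{\theta'})\asymp
\begin{cases}
|\theta-\theta'|^{1/2}&\text{if $A$ has finite order,}\\
|\theta-\theta'|^{1/3}&\text{if $A$ has infinite order and $|\tr A|=2$,}\\
1/\log(1/|\theta-\theta'|)&\text{if $|\tr A|>2$.}
\end{cases}
\]
\end{corollary}

Our second main result, Theorem \ref{HR-thm}, concerns representations and spectra. It needs no amenability, allows any coefficient algebra, and lets the action vary. For a group of finite Assouad--Nagata dimension, it bounds the norm distance between representations of two twisted crossed products, and the bound has the exact order when only the cocycle varies.

\medskip

Continuity of quantum tori in the deformation parameter goes back to Rieffel \cite{Rieffel04}. For crossed products, Kaad and Kyed \cite{KK} and Chattopadhyay and Joardar \cite{CJ} proved continuity for the quantum Gromov--Hausdorff distance, the latter for cocycle twists of exact groups, with seminorms which need not be Leibniz. The closest result for spectral triples is that of \cite{Lat26}, whose realization of $\A_\theta\rtimes_A\Z$ as a twisted group algebra we use. We know of no earlier two-sided estimate for the spectral propinquity outside the equicontinuous setting.

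For $\Z^2$, the exponent $1/2$ is classical. It was found for spectra by Avron, van Mouche and Simon \cite{AMS}, and for representations by Haagerup and R{\o}rdam \cite{HR}; see also \cite{Bellissard}. Gao \cite{Gao} treated higher dimensional tori. Gerhold and Shalit, in part with Pandey and Solel, obtained such estimates through dilations \cite{GS1,GPSS,GS2}. Beckus and Takase \cite{BT} estimate spectra of dynamically defined operators on amenable groups, and Stoiber \cite{Stoiber} proves spectral continuity under rapid decay.

Several of our tools are borrowed. Testing an operator against all Lipschitz functions comes from coarse geometry \cite{ST}. Our tunnel is a variant of the bridge construction \cite{Lat15}, and the dilation behind it is close to those of \cite{GS1,GPSS}. Lemma \ref{average-lemma} localizes Kazhdan's averaging argument \cite{Kazhdan}. The lower bound uses the determinant of de la Harpe and Skandalis \cite{HS}, in the way it is applied to approximate representations in \cite{Exel,Dadarlat}. The absorption argument in Section \ref{HR-section} follows \cite{HR,GS2}.

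Our Dirac operator is neither the word length operator of \cite{Connes89} nor the twisted operator of \cite{Lat26}, and we claim no upper bound for those. We do not vary the flat metric on the base, as is done in \cite{Lat26}. For general coefficient algebras, we estimate representations and spectra, but not the propinquity.

\medskip

Section \ref{triple-section} constructs the spectral triples, and Section \ref{prop-section} proves Theorem \ref{main-thm}. Section \ref{torus-section} applies it to quantum tori, and Section \ref{HR-section} treats general crossed products.

\section{Spectral Triples for Twisted Group $C^*$-Algebras}\label{triple-section}

\subsection{The Dirac operator}

A \emph{field} is a bounded function $F$ from $\Gamma$ to the bounded operators between two Hilbert spaces. It acts by pointwise multiplication on vector-valued $\ell^2$ spaces, and we set
\[
\lip(F)\coloneqq\sup_{s\in S,\,x\in\Gamma}\norm{F(sx)-F(x)}.
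\]
Consider the finitely supported fields $F$ with values in self-adjoint matrices and $\lip(F)\le1$. Choose a sequence $(F_j)_{j\ge1}$ of such fields, of sizes $k_j$, which is uniformly dense among those of each size. Let $\gamma_1,\gamma_2$ be anticommuting self-adjoint unitaries on $\C^2$.

Let $d_0$ map $B_1$ bijectively onto $\{0,\dots,|S|\}$, with $d_0(e)=0$, and put $d_0(x)=|x|+|S|$ for $|x|\ge2$. On $\mathscr E\coloneqq\C\oplus\bigoplus_j\C^{k_j}\otimes\C^2$, set
\[
D(x)\coloneqq d_0(x)\oplus\bigoplus_{j\ge1}\Bigl(F_j(x)\otimes\gamma_1+(|x|+|S|+j+k_j)\otimes\gamma_2\Bigr).
\]
Let $\Hil=\ell^2(\Gamma,\mathscr E)$ and $(D\eta)(x)=D(x)\eta(x)$, on the maximal domain. Operators on $\ell^2(\Gamma)$ act on $\Hil$ by ampliation, and $\delta_x$ also denotes the basis vector in the first summand.

The operator $D$ is a direct sum of self-adjoint matrices. The block indexed by $(x,j)$ has absolute value at least $|x|+|S|+j$, so $D$ has compact resolvent. Moreover:
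\begin{itemize}
\item $D$ commutes with scalar functions on $\Gamma$, and $D(x)^2\ge|x|^2$;
\item for $x\in B_1$, the eigenvalue $d_0(x)$ is simple and lies at distance at least $1$ from the rest of the spectrum;
\item $\norm{D(sx)-D(x)}\le|S|+2$, and hence $\norm{[D,\lambda_\sigma(g)]}\le(|S|+2)|g|$.
\end{itemize}
Thus each $\Tri_\sigma$ is a spectral triple. We write $\Lip(a)=\norm{[D,a]}$ for any $a$, self-adjoint or not, which preserves the domain of $D$ and has a bounded commutator. Otherwise, $\Lip(a)=\infty$.

\begin{lemma}\label{field-lemma}
If $\Lip(a)<\infty$ and $F$ is any field, then
\[
\norm{(a\otimes1)F-F(a\otimes1)}\le\lip(F)\Lip(a).
\]
\end{lemma}

\begin{proof}
Let $X_j$ be the restriction of $[D,a]$ to the $j$th summand. Then
\[
[F_j,a\otimes1]\otimes\gamma_1=\tfrac12(X_j+\gamma_1X_j\gamma_1),
\]
so the inequality holds for each $F_j$ with $\lip(F_j)$ replaced by $1$. By density and homogeneity, it holds for all finitely supported self-adjoint matrix fields.

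Let $F$ be self-adjoint, let $Q$ be a finite rank projection, and let $\phi_n(x)=\max\{0,\min\{1,2-|x|/n\}\}$. The fields $\phi_nQFQ$ satisfy $\lip(\phi_nQFQ)\le\lip(F)+\norm F/n$, and they converge strongly to $F$. This proves the self-adjoint case. For general $F$, apply it to $\left(\begin{smallmatrix}0&F^*\\F&0\end{smallmatrix}\right)$.
\end{proof}

\subsection{Transfer maps}

Fix cocycles $\sigma,\sigma'$ and let $\tau=\sigma'\overline\sigma$. Let $\xi\in\ell^2(\Gamma)$ be a unit vector, and let $\varepsilon>0$ satisfy
\begin{equation}\label{xi-eq}
\dist(\lambda_\tau(s)\xi,\T\xi)\le\varepsilon\qquad(s\in S).
\end{equation}
Set $V(x)=\lambda_\tau(x)^*\xi$ and $\varphi(g)=\inner\xi{\lambda_\tau(g)\xi}$. Let $W$ be the isometry $\delta_x\mapsto\delta_x\otimes V(x)$ from $\ell^2(\Gamma)$ to $\ell^2(\Gamma)\otimes\ell^2(\Gamma)$. We use the same letter for its ampliation to $\Hil$.

\begin{lemma}\label{transfer-lemma}
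There are unital completely positive maps $\Phi:\B_{\sigma'}\to\B_\sigma$ and $\Psi:\B_\sigma\to\B_{\sigma'}$, which do not increase $\Lip$, such that
\[
\Phi(b)=W^*(b\otimes1)W,\quad \Phi(\lambda_{\sigma'}(g))=\varphi(g)\lambda_\sigma(g),\quad \Psi(\lambda_\sigma(g))=\overline{\varphi(g)}\lambda_{\sigma'}(g).
\]
For all $a\in\B_\sigma$ and $b\in\B_{\sigma'}$:
\begin{enumerate}
\item $\norm{a-\Phi\Psi(a)}\le2\varepsilon\Lip(a)$ and $\norm{b-\Psi\Phi(b)}\le2\varepsilon\Lip(b)$;
\item $\norm{(b\otimes1)W-W\Phi(b)}\le\varepsilon\Lip(b)$.
\end{enumerate}
Moreover, there exists $u:\Gamma\to\T$ such that, on the domain of $D$,
\begin{equation}\label{u-eq}
\norm{W\eta-u\eta\otimes\xi}\le\varepsilon\norm{D\eta}.
\end{equation}
\end{lemma}

\begin{proof}
We have $V(gx)=\tau(g,x)\lambda_\tau(x)^*\lambda_\tau(g)^*\xi$. Hence
\[
\inner{V(gx)}{V(x)}=\overline{\tau(g,x)}\varphi(g),
\]
which gives the formula for $\Phi$ on $\lambda_{\sigma'}(g)$. Define $\Psi$ in the same way, from the complex conjugate field $\overline V$. Both isometries intertwine $D$ with $D\otimes1$, so neither map increases $\Lip$.

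By \eqref{xi-eq}, $\dist(V(sx),\T V(x))\le\varepsilon$. Following a geodesic from $e$ to $x$ gives $u(x)\in\T$ with $\norm{V(x)-u(x)\xi}\le\varepsilon|x|$. Since $D(x)^2\ge|x|^2$, this proves \eqref{u-eq}.

Let $p(x)$ be the projection onto $\C V(x)$. Then $\lip(p)\le\varepsilon$ and $p=WW^*$. Thus
\[
(b\otimes1)W-W\Phi(b)=(1-p)[b\otimes1,p]W,
\]
and (2) follows from Lemma \ref{field-lemma}.

Now view $p$ as a field $P$ of unit vectors in the Hilbert--Schmidt class. It is an isometry, and $\lip(P)\le\sqrt2\,\varepsilon$. Both $\Phi\Psi$ and $\Psi\Phi$ multiply the $(y,x)$ matrix entry by $|\inner{V(y)}{V(x)}|^2=\inner{P(y)}{P(x)}$. Therefore $\Phi\Psi(a)-a=P^*((a\otimes1)P-Pa)$, and likewise for $b$. Lemma \ref{field-lemma} gives (1).
\end{proof}

\subsection{The Monge--Kantorovich metric}

From here to the end of Section \ref{torus-section}, the group $\Gamma$ is amenable.

\begin{proposition}\label{metric-prop}
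Each $\Tri_\sigma$ is metric. For every $r>0$ there is a constant $C_r$, independent of $\sigma$, such that
\begin{equation}\label{interp-eq}
\norm a\le r\Lip(a)+C_r\norm{a\delta_e}\qquad(a\in\B_\sigma).
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma \ref{transfer-lemma} with $\sigma'=\sigma$, $\varepsilon=r/2$, and a finitely supported F{\o}lner vector $\xi$. Then $\varphi$ has finite support. With $a_g=\inner{\delta_g}{a\delta_e}$,
\[
\Bigl\|a-\sum_g|\varphi(g)|^2a_g\lambda_\sigma(g)\Bigr\|\le r\Lip(a).
\]
This gives \eqref{interp-eq}. Also $d_0(g)a_g=\inner{\delta_g}{[D,a]\delta_e}$, so $|a_g|\le\Lip(a)$ for $g\ne e$. Hence $\{a:\Lip(a)\le1,\ a_e=0\}$ is totally bounded, and Rieffel's criterion \cite{Rieffel98} applies. The other axioms hold for every spectral triple.
\end{proof}

\section{Estimates for the Spectral Propinquity}\label{prop-section}

\subsection{Tunnels}

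We recall the definitions from \cite{Lat15,Lat22}, in the form given in \cite[Section 1]{Lat26a}. A \emph{tunnel} between $(\A_1,\Lip_1)$ and $(\A_2,\Lip_2)$ is a quantum compact metric space $(\D,\TLip)$ with $*$-epimorphisms $\pi_j:\D\to\A_j$ for which $\Lip_j$ is the quotient of $\TLip$. Its \emph{extent} is the least $\chi$ such that, for $j=1,2$, every state of $\D$ lies within $\chi$ of a state which factors through $\pi_j$. The dual propinquity is the infimum of these extents.

For metric spectral triples $(\A_j,\Hil_j,D_j)$, put $\DN(\eta)=\norm\eta+\norm{D_j\eta}$. A \emph{metrical tunnel} consists of:
\begin{itemize}
\item a tunnel $(\D,\TLip,\pi_1,\pi_2)$ between the algebras, and a tunnel $(\mathfrak E,\mathsf Q,\varpi_1,\varpi_2)$ from $\C$ to $\C$;
\item a $\D$-$\mathfrak E$ correspondence $\mathscr J$, with a densely defined norm $\TN$ which dominates the module norm, has a compact unit ball, and satisfies
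\begin{gather}
\TN(d\omega)\le(\norm d+\TLip(d))\TN(\omega),\label{mod-eq}\\
\max\{\mathsf Q(\Re\inner\omega{\omega'}),\mathsf Q(\Im\inner\omega{\omega'})\}\le2\TN(\omega)\TN(\omega');\label{inner-eq}
\end{gather}
\item surjections $\Pi_j:\mathscr J\to\Hil_j$, compatible with the actions and inner products through $\pi_j$ and $\varpi_j$, for which $\DN$ is the quotient of $\TN$.
\end{itemize}
The \emph{spectral propinquity} $\Spec$ is the minimum of $\sqrt2/2$ and the infimum of the $\varepsilon>0$ for which some metrical tunnel has both extents less than $\varepsilon$ and has the following property. For each $\eta_1$ with $\DN(\eta_1)\le1$, there is $\eta_2$ with $\DN(\eta_2)\le1$ such that
\begin{equation}\label{sep-eq}
\bigl|\inner{\eta_1}{e^{itD_1}\Pi_1\omega}-\inner{\eta_2}{e^{itD_2}\Pi_2\omega}\bigr|\le\varepsilon\TN(\omega)\qquad(0\le t\le1/\varepsilon)
\end{equation}
for all $\omega$, and the same holds with the indices exchanged.

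\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{main-thm}(1)]
Let $\varepsilon>\mu(\tau)$, choose $\xi$ satisfying \eqref{xi-eq}, and use the maps of Lemma \ref{transfer-lemma}. On $\D=\B_\sigma\oplus\B_{\sigma'}$, define
\[
\TLip(a,b)\coloneqq\max\Bigl\{\Lip(a),\ \Lip(b),\ \frac1{3\varepsilon}\norm{(b\otimes1)W-Wa}\Bigr\}.
\]
The map $(a,b)\mapsto(b\otimes1)W-Wa$ is a bounded derivation. So $\TLip$ is Leibniz and lower semicontinuous, and it vanishes at the unit. Lemma \ref{transfer-lemma} gives $\TLip(\Phi(b),b)=\Lip(b)$ and $\TLip(a,\Psi(a))=\Lip(a)$, so both quotient conditions hold. If $\TLip(a,b)\le1$, then
\[
\norm{\Phi(b)-a}\le3\varepsilon,\qquad \norm{b-\Psi(a)}\le\norm{b-\Psi\Phi(b)}+\norm{\Phi(b)-a}\le5\varepsilon.
\]
With Proposition \ref{metric-prop}, this shows that the unit ball of $\TLip$ is totally bounded modulo scalars. It also shows that a state $\psi$ of $\B_\sigma$ is within $3\varepsilon$ of $\psi\circ\Phi$, and that a state $\psi'$ of $\B_{\sigma'}$ is within $5\varepsilon$ of $\psi'\circ\Psi$. Every state of $\D$ is a convex combination of these two kinds. We thus have a tunnel of extent at most $5\varepsilon$.

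Let $\mathfrak E=\C^2$ with $\mathsf Q(z,w)=|z-w|/(3\varepsilon)$, a tunnel of extent $3\varepsilon$. On $\mathscr J=\Hil\oplus\Hil$, define
\[
\TN(\eta,\zeta)\coloneqq\max\Bigl\{\DN(\eta),\ \DN(\zeta),\ \frac1{3\varepsilon}\norm{W\eta-\zeta\otimes\xi}\Bigr\}.
\]
Its unit ball is closed in a product of two compact sets. Inequality \eqref{inner-eq} holds because $W$ and $\zeta\mapsto\zeta\otimes\xi$ are isometries. Inequality \eqref{mod-eq} follows from $\DN(a\eta)\le(\norm a+\Lip(a))\DN(\eta)$ and
\[
\norm{Wa\eta-b\zeta\otimes\xi}\le\norm{Wa-(b\otimes1)W}\norm\eta+\norm b\norm{W\eta-\zeta\otimes\xi}.
\]
The unitary $u$ commutes with $D$, so \eqref{u-eq} gives $\TN(\eta,u\eta)=\DN(\eta)=\DN(u\eta)$. Hence $\DN$ is the quotient of $\TN$ on both sides.

If $\TN(\eta,\zeta)\le1$, then $\norm{u\eta-\zeta}\le4\varepsilon$ by \eqref{u-eq}. Therefore, for all $t\in\R$ and all $\eta_1$ with $\DN(\eta_1)\le1$,
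\[
\bigl|\inner{\eta_1}{e^{itD}\eta}-\inner{u\eta_1}{e^{itD}\zeta}\bigr|=\bigl|\inner{u\eta_1}{e^{itD}(u\eta-\zeta)}\bigr|\le4\varepsilon.
\]
Since $u$ permutes the unit ball of $\DN$, this gives \eqref{sep-eq} in both directions. So $\Spec\le5\varepsilon$.

Finally, if $\tau_n\to1$ pointwise, then testing on finitely supported F{\o}lner vectors shows that $\mu(\tau_n)\to0$.
\end{proof}

\subsection{From the trivialization radius to the ground state}

\begin{lemma}\label{average-lemma}
If \textup{(F)} holds, then $\mu(\tau)\le12K/R(\tau)$. This is Theorem \ref{main-thm}(2).
\end{lemma}

\begin{proof}
Since $\mu\le\sqrt2$, it suffices to show that $\mu(\tau)\le12K/n$ for each integer $n$ with $3\le n\le R(\tau)$. We have $\lambda_{\tau\partial z}(g)=z(g)\,\overline z\lambda_\tau(g)z$, so coboundaries do not change $\mu$. We may thus assume that $\tau(g,h)=e^{i\vartheta(g,h)}$ with $|\vartheta(g,h)|\le1$ for $|g|+|h|\le n$. As $4<2\pi$, the cocycle identity lifts to
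\begin{equation}\label{lift-eq}
\vartheta(h,s)+\vartheta(hs,x)=\vartheta(h,sx)+\vartheta(s,x)\qquad(|h|+1+|x|\le n).
\end{equation}

Let $m=\lfloor(n-1)/2\rfloor\ge n/4$, and take $f$ from (F), supported in $B_m$. The probability measure $\nu(h)=f(h^{-1})^2$ satisfies $\sum_h|\nu(hs^{-1})-\nu(h)|\le2K/m$. Set $\beta(x)=\sum_h\nu(h)\vartheta(h,x)$ on $B_{m+1}$, and $\beta=0$ elsewhere. Averaging \eqref{lift-eq} gives, for $x\in B_m$,
\[
|\vartheta(s,x)+\beta(sx)-\beta(s)-\beta(x)|=\Bigl|\sum_h(\nu(hs^{-1})-\nu(h))\vartheta(h,x)\Bigr|\le\frac{2K}m.
\]
So $\xi=e^{-i\beta}f$ satisfies $\norm{\lambda_\tau(s)\xi-e^{i\beta(s)}\xi}\le3K/m\le12K/n$.
\end{proof}

\subsection{Approximate representations from tunnels}

The Leibniz inequality of a tunnel only concerns Jordan and Lie products, and it gives poor control of long words. We therefore lift each group element separately.

\begin{lemma}\label{approx-lemma}
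Let $(\B_\sigma,\Lip_1)$ be a quantum compact metric space such that, for some $M>0$,
\begin{equation}\label{M-eq}
\max\{\Lip_1(\Re\lambda_\sigma(g)),\Lip_1(\Im\lambda_\sigma(g))\}\le M|g|\qquad(g\in\Gamma).
\end{equation}
Consider a tunnel of extent at most $\chi>0$ from it to some $(\mathfrak C,\Lip_2)$. Put $\TLip(d)=\TLip(\Re d)+\TLip(\Im d)$ for non-self-adjoint $d$. Choose $d_g\in\pi_1^{-1}(\lambda_\sigma(g))$ with $\TLip(d_g)\le3M|g|$ and $d_e=1$, and let $b_g=\pi_2(d_g)$.

If $0<\delta<1$ and $n\le\delta/(336M\chi)$, then for $|g|\le n$ we have $\norm{d_g}\le3$, and $b_g$ is invertible with $\norm{b_g^{-1}}\le4$. Moreover, the elements
\[
y(g,h)\coloneqq\overline{\sigma(g,h)}\,b_gb_hb_{gh}^{-1}
\]
satisfy $\norm{y(g,h)-1}\le\delta$ whenever $|g|+|h|\le n$.
\end{lemma}

\begin{proof}
Splitting into real and imaginary parts, and using the definition of the extent, we get
\[
\norm d\le2\norm{\pi_1(d)}+\chi\TLip(d),\qquad \TLip(dd')\le4\bigl(\TLip(d)\norm{d'}+\norm d\TLip(d')\bigr),
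\]
and $\TLip(zd)\le2\TLip(d)$ for $z\in\T$. Let $|g|,|h|\le n$. The first inequality gives $\norm{d_g}\le3$. The element $r=d_gd_h-\sigma(g,h)d_{gh}$ lies in $\ker\pi_1$, and $\TLip(r)\le72Mn+12Mn$. So $\norm r\le\delta/4$. Taking $h=g^{-1}$, in both orders, shows that $b_g$ is invertible with $\norm{b_g^{-1}}\le4$. The last claim follows.
\end{proof}

\begin{proposition}\label{character-prop}
If $(\B_\sigma,\Lip_1)$ satisfies \eqref{M-eq}, then its dual propinquity to any quantum compact metric space which has a character is at least $1/(2688\,MR(\sigma))$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{approx-lemma} with $\delta=\frac14$ and $n=\lfloor1/(1344M\chi)\rfloor$. Let $\psi$ be a character, and let $z(g)$ be the phase of $\overline{\psi(b_g)}$ for $|g|\le n$. Then $\sigma\,\partial z(g,h)$ is the phase of $\overline{\psi(y(g,h))}$, so it is within $\frac12$ of $1$. Hence $R(\sigma)\ge\max\{1,n\}\ge1/(2688M\chi)$.
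\end{proof}

For a spectral triple, \eqref{M-eq} follows from $\norm{[D,\lambda_\sigma(s)]}\le M$ for $s\in S$. The algebra $\B_1$ has a character because $\Gamma$ is amenable. This proves Theorem \ref{main-thm}(3) for $\sigma=1$.

\subsection{The lower bound at every cocycle}

In general there is no character, and we replace it by a determinant. We first show that the low spectrum of $D$ identifies the generators.

\begin{lemma}\label{mark-lemma}
For every $r>0$ there exists $\varepsilon_0>0$ with the following property. Suppose that a metrical tunnel from $\Tri_\sigma$ to $\Tri_{\sigma'}$ has extents less than $\varepsilon\le\varepsilon_0$ and satisfies \eqref{sep-eq}. Then the elements of Lemma \ref{approx-lemma}, with $M=|S|+2$, satisfy $\dist(b_s,\T\lambda_{\sigma'}(s))\le r$ for all $s\in S$.
\end{lemma}

\begin{proof}
The characters $\varpi_1,\varpi_2$ are within $\varepsilon$ of each other. So \eqref{inner-eq} gives
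\begin{equation}\label{norms-eq}
\bigl|\norm{\Pi_1\omega}^2-\norm{\Pi_2\omega}^2\bigr|\le2\varepsilon\TN(\omega)^2.
\end{equation}
Let $x\in B_1$. The average of $e^{it(D-d_0(x))}$ over $[0,1/\varepsilon]$ is within $2\varepsilon$ of the projection onto $\C\delta_x$. Apply \eqref{sep-eq} to $\delta_x/\DN(\delta_x)$, multiply by $e^{-itd_0(x)}$, and average. We obtain $\alpha\in\C$ such that, for all $\omega$,
\[
\bigl|\inner{\delta_x}{\Pi_1\omega}-\alpha\inner{\delta_x}{\Pi_2\omega}\bigr|\le C\varepsilon\TN(\omega).
\]
Choosing $\omega$ with $\Pi_2\omega=\delta_x$ and $\TN(\omega)\le C$, and using \eqref{norms-eq}, gives $|\alpha|\le1+C\varepsilon$.

Now suppose instead that $\Pi_1\omega=\delta_x$ and $\TN(\omega)\le C$. Then $|\inner{\delta_x}{\Pi_2\omega}|\ge1-C\varepsilon$, while $\norm{\Pi_2\omega}^2\le1+C\varepsilon$. Hence
\begin{equation}\label{eigen-eq}
\dist(\Pi_2\omega,\T\delta_x)\le C\sqrt\varepsilon.
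\end{equation}

Choose $\omega_0$ with $\Pi_1\omega_0=\delta_e$ and $\TN(\omega_0)\le2$. Then $\Pi_1(d_s\omega_0)=\delta_s$, and $\TN(d_s\omega_0)\le C$ by \eqref{mod-eq}. Applying \eqref{eigen-eq} to $\omega_0$ and to $d_s\omega_0$ gives $w_s\in\T$ with
\[
\norm{(b_s-w_s\lambda_{\sigma'}(s))\delta_e}\le C\sqrt\varepsilon.
\]
Since $\Lip(b_s-w_s\lambda_{\sigma'}(s))\le C$, the lemma follows from \eqref{interp-eq}.
\end{proof}

A \emph{local cocycle of radius $n$} is a normalized function, defined for $|g|+|h|\le n$, which satisfies the cocycle identity for $|g|+|h|+|k|\le n$. Under (I), let $r_0\ge2$ bound the lengths of the relators.

\begin{lemma}\label{fill-lemma}
Assume \textup{(I)}, and let $n\ge\max\{2r_0,6K\}$. If a $\T$-valued local cocycle $\upsilon$ of radius $n$ is a coboundary for $|g|+|h|\le r_0$, then it is a coboundary for $|g|+|h|\le m\coloneqq\lfloor n/(6K)\rfloor$.
\end{lemma}

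\begin{proof}
We may assume that $\upsilon(g,h)=1$ for $|g|+|h|\le r_0$. Label the edge from $x$ to $sx$ by $\upsilon(s,x)$. We use the identity
\begin{equation}\label{local-eq}
\upsilon(s,h)\upsilon(sh,x)=\upsilon(s,hx)\upsilon(h,x).
\end{equation}
By induction, the product of the labels along a path of length at most $r_0$, from $x\in B_{n-r_0}$ to $gx$, is $\upsilon(g,x)$. In particular, it is $1$ around backtracks and relators based in $B_{n-r_0}$. Since $K(2m+1)\le n-r_0$, condition (I) shows that it is $1$ around every loop at $e$ of length at most $2m+1$.

For $x\in B_m$, let $z(x)$ be the product along a geodesic from $e$ to $x$. Then $z=1$ on $B_1$, and $z(sx)=\upsilon(s,x)z(x)$ when $x,sx\in B_m$. So $\upsilon\,\partial z$ equals $1$ at all these pairs $(s,x)$. Applying \eqref{local-eq} to $\upsilon\,\partial z$, and inducting on $|g|$, we see that it equals $1$ whenever $|g|+|x|\le m$.
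\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}(3) under \textup{(I)}]
Let $\tr$ be the canonical trace of $\B_{\sigma'}$, and put $\Delta(y)=\tr\log y$ for $\norm{y-1}<1$. The power series shows that $\Delta(byb^{-1})=\Delta(y)$ when both sides are defined. Along a path, the derivative of $\Delta(y)$ is $\tr(y'y^{-1})$. Applying this to $(1+t(y_1-1))(1+t(y_2-1))$ gives
\begin{equation}\label{det-eq}
\Delta(y_1y_2)=\Delta(y_1)+\Delta(y_2)\qquad\bigl(\norm{y_j-1}\le\tfrac14\bigr).
\end{equation}

We fix $\delta\le1/64$ and $r>0$, small in terms of $r_0$ only. Suppose that $\Spec(\Tri_\sigma,\Tri_{\sigma'})<\varepsilon\le\varepsilon_0$, where $\varepsilon_0<\sqrt2/2$ is small enough for Lemma \ref{mark-lemma}. Take a corresponding metrical tunnel, and apply Lemma \ref{approx-lemma} with $n=\lfloor\delta/(336M\varepsilon)\rfloor$. Decreasing $\varepsilon_0$, we may assume that $n\ge\max\{2r_0,6K\}$.

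Associativity of $b_gb_hb_k$ gives, for $|g|+|h|+|k|\le n$,
\[
y(g,h)\,y(gh,k)=\bigl(b_g\,y(h,k)\,b_g^{-1}\bigr)\,y(g,hk).
\]
Each of the four factors is within $16\delta$ of $1$. By \eqref{det-eq}, the function $\vartheta(g,h)\coloneqq\Im\Delta(y(g,h))$ is a real local cocycle of radius $n$, and $|\vartheta|\le2\delta$.

We compare $\vartheta$ with $\tau$ at the scale of the relators. By Lemma \ref{mark-lemma} and induction on $|g|$, for $|g|\le r_0$ we can write
\[
b_g=w(g)\,e^{x_g}\lambda_{\sigma'}(g),\qquad w(g)\in\T,\quad \norm{x_g}\le C(r+\delta),
\]
with $w(e)=1$, $x_e=0$, and $C$ depending only on $r_0$. For $|g|+|h|\le r_0$, we then have
\[
y(g,h)=(\tau\,\partial w)(g,h)\ e^{x_g}\ e^{\lambda_{\sigma'}(g)x_h\lambda_{\sigma'}(g)^*}\ e^{-x_{gh}}.
\]
The three exponentials and $y(g,h)$ are close to $1$, and therefore so is the scalar factor. For $r$ and $\delta$ small, \eqref{det-eq} yields
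\[
e^{i\vartheta(g,h)}=(\tau\,\partial w')(g,h),\qquad w'(g)\coloneqq w(g)\,e^{i\Im\tr x_g}.
\]

So the local cocycle $\tau e^{-i\vartheta}$ is a coboundary at radius $r_0$. By Lemma \ref{fill-lemma}, it is a coboundary at radius $\lfloor n/(6K)\rfloor$. As $|e^{i\vartheta}-1|\le\frac12$, we conclude that $R(\tau)\ge1/(C\varepsilon)$. This proves the claim when $\Spec<\varepsilon_0$. Otherwise it is immediate from $R(\tau)\ge1$.
\end{proof}

\section{Crossed Products of Quantum Tori}\label{torus-section}

Let $k\mapsto A^k$ be a homomorphism from $\Z^d$ to $\mathrm{GL}(m,\Z)$. Let $\Gamma=\Z^m\rtimes_A\Z^d$, generated by the two standard bases and their inverses. This group satisfies Hypothesis \ref{hyp}. Each $A$-invariant real alternating form $\Theta$ on $\R^m$ defines a cocycle
\[
\sigma_\Theta((p,k),(q,l))=\exp\bigl(\pi i\,\Theta(p,A^kq)\bigr).
\]
The algebra $\B_{\sigma_\Theta}$ is the crossed product $\A_\Theta\rtimes_A\Z^d$ of the quantum torus $\A_\Theta$, and we write $\Tri_\Theta$ for its spectral triple. For a nonzero invariant form $\Xi$, set
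\[
\gamma(n)\coloneqq\max_{|k|\le n}\max_{i,j}|\Xi(e_i,A^ke_j)|,\qquad T(\Xi)\coloneqq\min\{n\ge1:n^2\gamma(n)\ge1\},
\]
where $|k|$ is the $\ell^1$ norm. Roughly, $T(\Xi)$ is the time needed for the dynamics to amplify the perturbation $\Xi$ to unit size.

\begin{lemma}\label{torus-lemma}
Suppose that $\gamma(0)\le\frac12$, and let $\tau=\sigma_\Xi$.
\begin{enumerate}
\item $R(\tau)\ge T(\Xi)/5$.
\item If $|\tau(g,h)-\tau(h,g)|\le1$ for all $g,h\in\Z^m$ with $|g|+|h|\le\rho$, then $\rho\le CT(\Xi)$.
\end{enumerate}
In particular, $R(\tau)\asymp T(\Xi)$.
\end{lemma}

\begin{proof}
Let $g=(p,k)$ and $h=(q,l)$, with $|g|+|h|\le n$. Concatenate geodesic words for $g$ and $h$. This writes $p$ and $A^kq$ as sums of at most $|g|$ and $|h|$ vectors of the form $\pm A^{k'}e_i$, whose exponents differ by at most $n$. By invariance, $|\Xi(p,A^kq)|\le n^2\gamma(n)/4$. If $n\le(T(\Xi)-1)/2$, then $n^2\gamma(n)\le\frac14$, and so $|\tau(g,h)-1|\le\pi/16$. Together with $R\ge1$, this gives (1).

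For (2), let $N=\lfloor\rho/4\rfloor$, and let $M_0$ bound the $\ell^1$ norms of the columns of $A^k$ for $|k|=1$. We may assume that $3N^2\ge M_0$. Take $g=ae_i$ and $h=bA^ke_j$, with $1\le a,b\le N$ and $|k|\le N$. Then $|g|+|h|\le4N$. With $x=\Xi(e_i,A^ke_j)$, we have $\tau(g,h)/\tau(h,g)=e^{2\pi iabx}$. Hence
\[
\dist(abx,\Z)\le\tfrac16\qquad(1\le a,b\le N).
\]
If $|x|\le\frac12$, this forces $|x|\le\frac16$. Increasing $a$ one unit at a time then gives $|Nx|\le\frac16$, and increasing $b$ gives $|N^2x|\le\frac16$.

The assumption $|x|\le\frac12$ holds for $k=0$. It passes from $k$ to its neighbors, since $M_0/(6N^2)\le\frac12$. By induction on $|k|$, we obtain $N^2\gamma(N)\le\frac16$, so $N<T(\Xi)$. This proves (2).

For commuting $g$ and $h$, coboundaries do not change $\tau(g,h)/\tau(h,g)$. So (2) applies to every integer $\rho\le R(\tau)$.
\end{proof}

\begin{theorem}\label{torus-thm}
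If $\Theta\ne\Theta'$ are invariant forms and the entries of $\Theta'-\Theta$ have absolute value at most $\frac12$, then
\[
\Spec(\Tri_\Theta,\Tri_{\Theta'})\asymp\frac1{T(\Theta'-\Theta)}.
\]
Fix a nondegenerate invariant form $\Xi_0$. Then, uniformly in $\Theta$ and for small $t\ne0$, exactly one of the following holds.
\begin{enumerate}
\item All eigenvalues of all $A^k$ have modulus $1$. Then $\max_{|k|\le n}\norm{A^k}\asymp n^r$ for an integer $r\ge0$, and
\[
\Spec(\Tri_\Theta,\Tri_{\Theta+t\Xi_0})\asymp|t|^{1/(2+r)}.
\]
Moreover, $r=0$ if and only if the action on $\T^m$ is equicontinuous.
\item Some $A^k$ has positive topological entropy on $\T^m$, and
\[
\Spec(\Tri_\Theta,\Tri_{\Theta+t\Xi_0})\asymp\frac1{\log(1/|t|)}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The first statement combines Theorem \ref{main-thm} and Lemma \ref{torus-lemma}. For $\Xi=t\Xi_0$, nondegeneracy gives $\gamma(n)\asymp|t|\max_{|k|\le n}\norm{A^k}$.

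If all eigenvalues have modulus $1$, they are roots of unity by Kronecker's theorem. So a finite index subgroup of $\Z^d$ acts by unipotent matrices, whose entries are polynomials in $k$. Let $r$ be their largest degree. Then $T(t\Xi_0)\asymp|t|^{-1/(2+r)}$. We have $r=0$ exactly when $A$ has finite image, that is, when the action is equicontinuous.

Otherwise, some $A^k$ has an eigenvalue of modulus greater than $1$, which is the condition for positive entropy. The maximum then lies between two exponentials in $n$, and $T(t\Xi_0)\asymp\log(1/|t|)$.
\end{proof}

Corollary \ref{anosov-cor} is the case $m=2$, $d=1$, $\Xi_0=\det$. For hyperbolic $A$, Proposition \ref{character-prop} adds the following. Take any metric spectral triples on the algebras $\A_\theta\rtimes_A\Z$ for which the commutators of the three canonical generators are uniformly bounded. Then the distance from $\theta$ to $0$ is at least $1/(C\log(1/|\theta|))$ for small $\theta\neq0$. No such family is H\"older continuous at $0$.

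\section{Nonamenable Groups and Varying Actions}\label{HR-section}

We now drop amenability. We assume instead that $\Gamma$ has finite Assouad--Nagata dimension: there is $N$ such that, for every $r\ge1$, the Cayley graph has a cover by sets of diameter at most $Nr$, of which each ball of radius $r$ meets at most $N$. Examples include polycyclic groups and cocompact lattices in connected Lie groups \cite{HP}, and hyperbolic groups \cite{BDS}.

Let $\A$ be a separable unital $C^*$-algebra, generated by a set $\mathscr G$ of self-adjoint contractions. An action $\alpha$ and a cocycle $\sigma$ define a reduced twisted crossed product, generated by $\mathscr G$ and the canonical unitaries $U_s$, $s\in S$. For two such systems, the \emph{Haagerup--R{\o}rdam distance} $\dHR$ is the infimum of
\[
\sup\bigl\{\norm{\pi(x)-\pi'(x)}:x\in\mathscr G\cup\{U_s:s\in S\}\bigr\}
\]
over all faithful unital representations $\pi,\pi'$ of the two crossed products on a common Hilbert space.

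If $w=(s_1,\dots,s_\ell)$ and $s_1\cdots s_\ell=e$, then $\lambda_\tau(s_1)\cdots\lambda_\tau(s_\ell)$ is a scalar $\tau(w)$, the \emph{holonomy} of $w$. It is the product of the labels $\tau(s,x)$ along the corresponding loop, at any base point. We set
\[
\hol(\tau)\coloneqq\sup_w\frac{|\tau(w)-1|}{\ell},\qquad \Omega(n)\coloneqq\sup_{g\in B_n,\ a\in\mathscr G}\norm{\alpha_g(a)-\alpha'_g(a)}.
\]

\begin{theorem}\label{HR-thm}
If $\Gamma$ has finite Assouad--Nagata dimension, then for all systems $(\alpha,\sigma)$ and $(\alpha',\sigma')$, with $\tau=\sigma'\overline\sigma$,
\[
\hol(\tau)\le\dHR\le C\Bigl(\hol(\tau)+\inf_{n\ge1}\Bigl(\frac1n+\Omega(n)\Bigr)\Bigr),
\]
where $C$ depends only on $(\Gamma,S)$. In particular, $\dHR\asymp\hol(\tau)$ when $\alpha=\alpha'$.
\end{theorem}

\subsection{Local gauges}

\begin{lemma}\label{gauge-lemma}
Let $\mathsf h=\hol(\tau)$, and suppose that $n\ge1$ and $n\mathsf h\le\frac1{10}$. On every ball $B=B_nz$, there is $u:B\to\T$ such that
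\[
|\tau(s,x)u(x)-u(sx)|\le48\,\mathsf h\qquad(x,sx\in B).
\]
\end{lemma}

\begin{proof}
For a directed path $P$, let $\tau(P)$ be the product of its labels. Let $u_0(x)$ be this product along a chosen geodesic from $z$ to $x$. Suppose that $P$ runs in $B$ from $x$ to $y$ and has length $\ell\le n$. Closing up with a geodesic from $y$ to $z$, we see that $u_0(x)\tau(P)\overline{u_0(y)}$ is a quotient of the holonomies of two loops, of lengths at most $3n$ and $2n$. So it is within $5n\mathsf h\le\frac12$ of $1$.

For an edge $E$, let $a(E)$ be the principal argument of this quantity, and extend $a$ additively to paths. By induction on $\ell\le n$, the number $a(P)$ is again the principal argument. Hence $|a(P)|\le8n\mathsf h$, and $|a(P)|\le2\ell\mathsf h$ if $P$ is closed. Cutting a longer closed path into at most $2\ell/n$ pieces, we obtain $|a(P)|\le16\ell\mathsf h$ for every closed path in $B$.

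Thus the weight $a+16\mathsf h$ has no negative cycle. Let $\phi(y)$ be the least weight of a path from $z$ to $y$ in $B$. For the edge $E$ from $x$ to $sx$, we have
\[
a(E)+\phi(x)-\phi(sx)\ge-16\mathsf h.
\]
The same inequality holds for the opposite edge $\overline E$, and $a(E)+a(\overline E)\le32\mathsf h$. So the left side is also at most $48\mathsf h$. Take $u=u_0e^{i\phi}$.
\end{proof}

\subsection{Gluing}

\begin{proof}[Proof of Theorem \ref{HR-thm}]
Telescoping the product $U_{s_1}\cdots U_{s_\ell}$ gives $|\sigma(w)-\sigma'(w)|\le\ell\,\dHR$, which is the lower bound.

For the upper bound, we may assume that $\mathsf h=\hol(\tau)\le\frac1{10}$, since $\dHR\le2$. We need only consider $n$ with $n\mathsf h\le\frac1{10}$. Indeed, a larger $n$ can be replaced by $n'=\lfloor1/(10\mathsf h)\rfloor$, for which $1/n'\le20\mathsf h$.

There are countably many functions $\phi_j\ge0$, supported in balls $B_nz_j$, such that
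\[
\sum_j\phi_j(x)^2=1,\qquad \sum_j|\phi_j(sx)-\phi_j(x)|^2\le(C/n)^2.
\]
To obtain them, take a cover $(O_j)$ at scale $r=n/(N+1)$, and normalize the vector $(\max\{0,r-\dist(x,O_j)\})_j$ in $\ell^2$. If $r<1$, use point masses. Let $u_j$ be given by Lemma \ref{gauge-lemma} on $B_nz_j$.

Choose a faithful representation $\varrho$ of $\A$, of infinite multiplicity, on a separable Hilbert space $H$. Taking a direct sum, we may assume that $\varrho\circ\beta$ is unitarily equivalent to $\varrho$ for every $\beta$ in the group generated by $\alpha(\Gamma)$ and $\alpha'(\Gamma)$. On $\ell^2(\Gamma,H)$, the regular representation $\pi$ of the first system is
\[
(\pi(a)\eta)(x)=\varrho(\alpha_x^{-1}(a))\eta(x),\qquad \pi(U_s)=\lambda_\sigma(s)\otimes1,
\]
and $\pi'$ is defined similarly. Both are faithful, and both are equivalent to their countable ampliations.

Choose unitaries $v_j$ on $H$ with $v_j\varrho(\alpha_{z_j}^{-1}(a))v_j^*=\varrho(\alpha_{z_j}'^{-1}(a))$. For $x\in B_nz_j$ and $a\in\mathscr G$, the operator $v_j\varrho(\alpha_x^{-1}(a))v_j^*$ is within $\Omega(n)$ of $\varrho(\alpha_x'^{-1}(a))$. Define a field of isometries by
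\[
W(x)\coloneqq\bigl(\phi_j(x)u_j(x)v_j\bigr)_j:H\longrightarrow\bigoplus_jH.
\]
Then $\norm{\tau(s,x)W(x)-W(sx)}\le C/n+48\mathsf h$. Consequently, for every generator $x$ and its adjoint,
\[
\norm{(\pi'(x)\otimes1)W-W\pi(x)}\le\varepsilon\coloneqq C/n+48\mathsf h+\Omega(n).
\]

Let $X$ and $X'$ be the families of generators in $\pi$ and $\pi'$. Write $\sim_\varepsilon$ when two families are uniformly within $\varepsilon$ after a unitary conjugation. Decomposing along the range of $W$ gives $X'\sim_{2\varepsilon}X\oplus Y$, where $Y$ is the compression to the orthogonal complement. Since $X$ is equivalent to $X\oplus X$,
\[
X'\sim_{2\varepsilon}X\oplus X\oplus Y\sim_{2\varepsilon}X\oplus X'.
\]
By symmetry, $X\sim_{4\varepsilon}X\oplus X'$. Hence $X\sim_{8\varepsilon}X'$.
\end{proof}

\subsection{Spectra and examples}

The same quantity is the exact modulus of continuity of magnetic spectra. For matrices $a_0=a_0^*$ and $a_s$ of norm at most $1$ and of any common size, let
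\[
H_\sigma=a_0\otimes1+\sum_{s\in S}\bigl(a_s\otimes\lambda_\sigma(s)+a_s^*\otimes\lambda_\sigma(s)^*\bigr).
\]

\begin{corollary}\label{spectra-cor}
If $\Gamma$ has finite Assouad--Nagata dimension, then the supremum, over all such coefficients, of the Hausdorff distance between the spectra of $H_\sigma$ and $H_{\sigma'}$ lies between $\hol(\sigma'\overline\sigma)$ and $C\hol(\sigma'\overline\sigma)$.
\end{corollary}

\begin{proof}
The upper bound follows from Theorem \ref{HR-thm} with $\A=\C$. For the lower bound, take a loop $w$ of length $\ell$, and let $X_\sigma=\sum_{i\in\Z/\ell\Z}e_{i,i+1}\otimes\lambda_\sigma(s_i)$. This is a unitary with $X_\sigma^\ell=\sigma(w)$. Choose $\zeta$ in its spectrum, and use the coefficients for which
\[
H_\sigma=\begin{pmatrix}0&X_\sigma-\zeta\\X_\sigma^*-\overline\zeta&0\end{pmatrix}.
\]
Then $0$ is in the spectrum of $H_\sigma$. Every spectral value $\zeta'$ of $X_{\sigma'}$ satisfies $\ell|\zeta'-\zeta|\ge|\sigma'(w)-\sigma(w)|$. So the spectrum of $H_{\sigma'}$ is at distance at least $|\sigma'(w)-\sigma(w)|/\ell$ from $0$.
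\end{proof}

\begin{example}[Dehn functions]
Suppose in addition that $\Gamma$ is finitely presented, with Dehn function $O(\ell^r)$ for some $r\ge1$. Let $\tau=e^{it\vartheta}$ for a fixed real cocycle $\vartheta$. Summing over a van Kampen diagram gives $|\tau(w)-1|\le\min\{2,C|t|\ell^r\}$, with $C$ depending on $\vartheta$. Thus $\hol(\tau)\le C|t|^{1/r}$. Representations and spectra are therefore Lipschitz in $t$ for hyperbolic groups, and H\"older of exponent $1/2$ for quadratic Dehn functions. The case $\Gamma=\Z^2$ is the estimate of \cite{HR}.
\end{example}

\begin{example}[Toral crossed products]
For commuting $g$ and $h$, comparing the loops which begin with $gh$ and with $hg$ gives
\[
|\tau(g,h)-\tau(h,g)|\le4(|g|+|h|)\hol(\tau).
\]
By Lemma \ref{torus-lemma}(2), $\hol(\sigma_\Xi)\ge1/(CT(\Xi))$ when $\gamma(0)\le\frac12$. So, for an Anosov automorphism, no family of representations of $\A_\theta\rtimes_A\Z$ is H\"older continuous in norm on any interval of parameters.
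\end{example}

\begin{example}[Lipschitz actions]
Let $(\A,\Lip)$ be a quantum compact metric space, and let $\mathscr G=\{a=a^*:\norm a\le1,\ \Lip(a)\le1\}$. Suppose that $\Lip\circ\alpha_s\le M\Lip$ for all $s\in S$, with $M\ge2$, and that $\sigma=\sigma'$ and $\Omega(1)\le t\le\frac12$. Telescoping gives $\Omega(n)\le nM^nt$. Theorem \ref{HR-thm} then yields $\dHR\le C/\log(1/t)$, with $C$ depending on $M$. No equicontinuity is needed, and $\alpha'$ need not be Lipschitz.
\end{example}

\end{document}
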